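\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{structure}{Structure Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\begin{document}

\title[Groups of aspherical 4-manifolds]{The elementary amenable groups of
aspherical 4-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Hillman showed that if the fundamental group of a compact aspherical
4-manifold is elementary amenable then it is polycyclic or a Baumslag-Solitar
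group $BS(1,m)$, and they described the boundary in each case.
We give a short proof, by counting the boundary components of the universal cover.
It does not use constructable groups, the classification of solvable groups of low
cohomological dimension, or the list of flat 4-manifolds.
\end{abstract}

\maketitle

The purpose of this paper is to give a simple proof of the following theorem of
Davis and Hillman \cite[Theorem A]{DH25}.
Their topological classification of compact aspherical 4-manifolds with elementary
amenable fundamental group is obtained by combining it with surgery and
3-manifold theory. We shall not revisit those applications.

\begin{maintheorem}\label{A}
Suppose that the compact aspherical $4$-manifold $M$ has elementary amenable
fundamental group $\pi$. Write $\inc$ for the inclusion of $N=\partial M$ in $M$,
and $\inc_i$ for its restrictions to the components of $N$.
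Then we are in one of five cases:
\begin{enumerate}
\setcounter{enumi}{-1}
\item $\pi$ is trivial and $N$ has the homology of $S^3$;
\item $\pi\cong\Z$, $N$ is connected, $\pi_1\inc$ is onto and has perfect kernel,
and the associated infinite cyclic cover of $N$ has the homology of $S^2$;
\item $\pi\cong BS(1,m)$ with $m\neq0$, $N$ is connected, $\pi_1\inc$ is onto, and
$H^i(\inc;\Z\pi)$ is bijective for $i\leq2$;
\item $\pi$ is a polycyclic $PD_3$-group, each $\pi_1\inc_i$ has perfect kernel, and
\begin{enumerate}
\item $N$ has two components and both maps $\pi_1\inc_i$ are onto, or
\item $N$ is connected and the image of $\pi_1\inc$ has index $2$;
\end{enumerate}
\item $M$ is closed and $\pi$ is a polycyclic $PD_4$-group.
\end{enumerate}
\end{maintheorem}

The proof in \cite{DH25} starts from the fact that $\pi$ is virtually solvable
\cite{HL92}, and treats each value of the cohomological dimension $\cd\pi$ in turn.
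It relies on Kropholler's theorem that solvable groups of type $FP$ are
constructable duality groups \cite{Kr86}.
In dimensions 1, 2 and 3 it uses the theorems of Stallings,
Gildenhuys \cite{Gi79} and Hillman \cite{Hi21}, respectively.
It also uses Bieri's theorem that solvable Poincar\'e duality groups are
polycyclic \cite{Bieri}, and it ends with an inspection of the 74 flat 4-manifold groups.

We keep the first step, in the form given by Wehrfritz \cite{We95},
and quote none of the other results just listed.
Instead we ask whether the boundary of the universal cover $\wt M$ is empty,
connected or disconnected. The main point is the disconnected case.
Here a path between two boundary components shows that the stabilizer $G$ of one
of them has $\Hom(H_3(G),\Z)\neq0$.
Since $\pi$ has Hirsch length at most 3, this alone forces $G$ to be polycyclic
and of finite index. Thus there is no need to know in advance that $\pi$ is a
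duality group, or that $G$ is a $PD_3$-group.
The other two cases follow from the same homology calculation, which also gives
$\chi(M)=0$ when $\pi\neq1$, and so provides homomorphisms onto $\Z$.

Our four lemmas on groups are known in substance, and we indicate their sources
as we go. Each has a short direct proof, which is included.
What we contribute is the reduction of Theorem \ref{A} to these lemmas.

In \S1 we fix terminology, state the results to be quoted and prove two lemmas on
solvable groups. In \S2 we apply these to aspherical manifolds of any dimension.
Theorem \ref{A} is proved in \S3, and \S4 has a brief comment on higher dimensions.

\section{Group theoretic preliminaries}

Homology has integer coefficients unless others are shown,
and the rank of an abelian group $A$ is $\dim_\Q\Q\otimes A$.
The group $BS(1,m)$ has the presentation $\langle a,t\mid tat^{-1}=a^m\rangle$.
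A {\em $PD_n$-group} is a group $G$ of type $FP$ for which $H^k(G;\Z G)$ is
infinite cyclic when $k=n$ and zero otherwise.

A virtually solvable group $G$ has a subnormal series with finite or abelian factors,
and its {\em Hirsch length} $h(G)$ is the sum of the ranks of the abelian ones.
This is additive in extensions. If $H\leq G$ then $h(H)\leq h(G)$,
with equality when the index is finite.
We call $G$ {\em polyrational} if it has a finite series of normal subgroups whose
factors are torsion-free abelian groups of finite rank.
This property passes to subgroups.

Elementary amenability enters only through the following result.

\begin{structure}
An elementary amenable group $G$ with $\cd G<\infty$ has a polyrational subgroup
of finite index, and $h(G)\leq\cd G$.
\end{structure}

The inequality is due to Stammbach \cite{St70} for solvable groups and to
Hillman \cite{Hi91} in general.
The first assertion is the theorem of Hillman and Linnell \cite{HL92},
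as formulated in \cite[(g)]{We95} (see also \cite[Part I]{BK15}).
Since $G$ is torsion-free, that statement gives a subgroup of finite index which has
a torsion-free nilpotent normal subgroup with free abelian quotient.
The upper central series of the nilpotent subgroup has torsion-free factors,
and so supplies the rest of the required series.

Besides Poincar\'e-Lefschetz duality and basic group theory and group homology,
we use three standard facts.
\begin{enumerate}
\item[(F1)] If $G$ has a finite $K(G,1)$ complex then $\cd G$ is the greatest $k$
such that $H^k(G;\Z G)\neq0$ \cite[VIII.6.7]{Brown}.
\item[(F2)] A torsion-free polycyclic group $G$ is a $PD_{h(G)}$-group
\cite[\S9]{Bieri}.
\item[(F3)] A finite subgroup of $GL(3,\Z)$ has order dividing 48 \cite{Mi87},
and so is solvable.
\end{enumerate}

The first lemma is a version of the calculations of top homology made by
Stammbach \cite{St70} and Bieri \cite{Bieri}.

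\begin{lemma}\label{top}
Let $G$ be a polyrational group with $h(G)=n$.
\begin{enumerate}
\item Each $H_i(G)$ has finite rank, and $H_i(G)=0$ for $i>n$.
\item $H_n(G)$ embeds in $\Q$. If $\Hom(H_n(G),\Z)\neq0$ then $G$ is polycyclic.
\item If $G\neq1$ is finitely generated then $\sum(-1)^i\rank H_i(G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $n$. If $n=0$ then $G=1$.
Otherwise $G$ maps onto a nonzero subgroup $R$ of $\Q$,
and the kernel $K$ is polyrational, with $h(K)=n-1$.

The group $R$ is an increasing union of infinite cyclic groups $C=\langle c\rangle$,
and $H_j(R;V)=\varinjlim H_j(C;V)$ for any $\Z R$-module $V$.
The groups $H_1(C;V)$ and $H_0(C;V)$ are the kernel and cokernel of $c-1:V\to V$,
and the higher ones vanish.
Thus $H_j(R;V)$ has rank at most $\rank V$, and is zero for $j>1$.
The Lyndon-Hochschild-Serre spectral sequence therefore reduces to exact sequences
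\[
0\to H_0(R;H_i(K))\to H_i(G)\to H_1(R;H_{i-1}(K))\to0.
\]
These give (1). If $G$ is finitely generated then $R$ is cyclic,
so $H_0(R;V)$ and $H_1(R;V)$ have the same rank whenever $V$ has finite rank.
Taking the alternating sum gives (3).

For (2), we have $H_n(G)\cong H_1(R;L)$, where $L=H_{n-1}(K)$ embeds in $\Q$.
Each $r\in R$ acts on $L$ as multiplication by a rational number.
If some $r$ acts nontrivially then it fixes only $0$,
so $H_1(C;L)=0$ for all $C$ containing $r$, and $H_n(G)=0$.
Otherwise $H_n(G)\cong R\otimes L$, which embeds in $\Q$.
If this group has a nonzero homomorphism to $\Z$ then it is infinite cyclic.
In that case $R$ and $L$ are nonzero and embed in $R\otimes L$,
so both are infinite cyclic.
By induction $K$ is polycyclic, and hence so is $G$.
\end{proof}

For the next lemma, compare Kropholler and Lorensen \cite[Lemma 3.5]{KL13}.

\begin{lemma}\label{index}
Let $\Gamma$ be a finitely generated polyrational group, and let $G$ be a polycyclic
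subgroup with $h(G)=h(\Gamma)$. Then $[\Gamma:G]<\infty$.
\end{lemma}

\begin{proof}
We induct on the length of the series for $\Gamma$, the case $\Gamma=1$ being trivial.
Let $A$ be the lowest nontrivial term.
Additivity of Hirsch length gives $h(G\cap A)=h(A)$ and $h(GA/A)=h(\Gamma/A)$.
By induction $GA$ has finite index in $\Gamma$, and so is finitely generated.
Hence $GA=\langle G,a_1,\dots,a_k\rangle$ for some $a_i\in A$.
Since $A/(G\cap A)$ is a torsion group, there is an $e\geq1$ such that the subgroup
\[
B=\{a\in A\mid a^e\in G\}
\]
contains every $a_i$. As $G$ normalizes $B$, we have $GA=GB$.
The map $b\mapsto b^e$ embeds $B$ in the polycyclic group $G$,
so the abelian group $B$ is finitely generated.
Therefore $[GB:G]=[B:B\cap G]\leq[B:B^e]<\infty$.
\end{proof}

\section{The boundary of the universal cover of an aspherical manifold}

Let $M$ be a compact aspherical $n$-manifold, where $n\geq2$, and let $\pi=\pi_1M$.
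Since $M$ has the homotopy type of a finite complex \cite{We77},
the group $\pi$ is finitely presented and torsion-free, and (F1) applies to it.
Poincar\'e-Lefschetz duality identifies the abelian groups $H^k(\pi;\Z\pi)$ and
$H_{n-k}(\wt M,\partial\wt M)$, so $\cd\pi\leq n$.
If $\partial M$ is nonempty then, as $\wt M$ is contractible, this becomes
\begin{equation}\label{dual}
H^k(\pi;\Z\pi)\cong\wt H_{n-k-1}(\partial\wt M).
\end{equation}

The group $\pi$ permutes the components of $\partial\wt M$,
and the orbits correspond to the components of $\partial M$.
A component $Y$ lying over the $i$th component of $\partial M$ has stabilizer
conjugate to the image of $\pi_1\inc_i$, and $\pi_1Y\cong\ker(\pi_1\inc_i)$.
As in \cite{DH25,DH26}, these remarks and \eqref{dual} will describe the boundary
once $\pi$ is known.

\begin{theorem}\label{tri}
Let $M$ be a compact aspherical $n$-manifold, with $n\geq2$,
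whose fundamental group $\pi$ is elementary amenable.
\begin{enumerate}
\item If $\partial\wt M$ is empty then $\pi$ is virtually polycyclic and $h(\pi)=n$.
\item If $\partial\wt M$ has exactly one component then $h(\pi)\leq\cd\pi\leq n-2$.
\item If $\partial\wt M$ has more than one component then $\pi$ is virtually
polycyclic and $h(\pi)=n-1$.
\end{enumerate}
In all cases $\chi(M)=0$, unless $\pi=1$.
\end{theorem}

\begin{proof}
If $\partial M$ is nonempty then \eqref{dual} and (F1) give $\cd\pi\leq n-1$,
and give $\cd\pi\leq n-2$ if $\partial\wt M$ is connected.
Since $h(\pi)\leq\cd\pi$, this proves (2).

Passing to a finite cover changes neither $\wt M$ nor $h(\pi)$,
and multiplies $\chi(M)$ by the degree.
So for the other assertions we may assume that $M$ is oriented and,
by the Structure Theorem, that $\pi$ is polyrational.
The claim about $\chi(M)$ is then part (3) of Lemma \ref{top}.
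If $M$ is closed then $H_n(\pi)\cong\Z$ and $h(\pi)\leq n$,
so (1) follows from the first two parts of that lemma.

In case (3), let $Y$ be a component of $\partial\wt M$, with stabilizer $G$.
Then $W=\wt M/G$ is an oriented $n$-manifold and a $K(G,1)$, possibly noncompact.
Its boundary component $P=Y/G$ is a closed manifold,
since it projects homeomorphically onto a component of $\partial M$.
The preimage of $P$ in $\wt M$ is just $Y$, so $\partial W$ has another component.
A path from that component to $P$ defines a class $\alpha\in H_1(W,\partial W)$.

Intersection with $\alpha$ is a homomorphism $H_{n-1}(W)\to\Z$ which takes $[P]$ to $\pm1$.
Explicitly, the compactly supported class $u\in H^{n-1}_c(W)$ dual to $\alpha$
restricts on $\partial W$ to the dual of $\pm\partial\alpha$,
and so restricts on $P$ to the dual of a point, up to sign. Thus
\[
\Hom(H_{n-1}(G),\Z)\neq0.
\]
But $G$ is polyrational and $h(G)\leq h(\pi)\leq n-1$.
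By Lemma \ref{top} both inequalities are equalities and $G$ is polycyclic.
By Lemma \ref{index} it has finite index in $\pi$.
\end{proof}

\section{Fundamental groups and boundaries of aspherical 4-manifolds}

When $n=4$ it remains to remove the word ``virtually'' from Theorem \ref{tri},
and to identify the groups in case (2).
The next lemma is a special case of results of Hillman \cite{Hi21,Hi23}.
The solvability of finite subgroups of $GL(3,\Z)$ is used for the same purpose
in \cite{DH25}.

\begin{lemma}\label{poly}
A torsion-free virtually polycyclic group $G$ with $h(G)\leq3$ is polycyclic.
\end{lemma}

\begin{proof}
We induct on $h(G)$, and may assume that $G\neq1$.
Let $S$ be a poly-$\Z$ normal subgroup of finite index \cite[5.4.15]{Ro}.
Then $\Hom(S,\Z)\cong\Z^r$, with $1\leq r\leq3$.
Let $G_0\geq S$ be the kernel of the conjugation action of $G$ on this group.
The finite group $G/G_0$ is solvable, by (F3).
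By transfer, $H^1(G_0;\Q)\cong H^1(S;\Q)^{G_0}\cong\Q^r$,
so the finitely generated group $G_0$ maps onto $\Z$.
The kernel is polycyclic by induction. Hence so are $G_0$ and $G$.
\end{proof}

The proof of the last lemma is the rewriting argument of Bieri and Strebel \cite{BS78},
in its simplest instance. See \cite{De16,Hi21} for related uses of that argument.

\begin{lemma}\label{BS}
Let $G$ be a finitely presented, torsion-free, virtually polyrational group with
$h(G)\leq2$. If $G$ maps onto $\Z$ then $G\cong\Z$ or $G\cong BS(1,m)$
for some $m\neq0$.
\end{lemma}

\begin{proof}
The kernel $K$ of the map onto $\Z$ has $h(K)\leq1$,
so it has a subgroup of finite index which embeds in $\Q$.
Hence its finitely generated subgroups are virtually cyclic and torsion-free,
and so are cyclic. In particular, $K$ is abelian.

Suppose that $K\neq1$. Choose a finite presentation of $G$ with generators
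$t,x_1,\dots,x_k$, where $t$ maps to $1\in\Z$ and each $x_j$ lies in $K$.
The relators have exponent sum $0$ in $t$.
After conjugating them by powers of $t$, we may write them as words in the elements
$x_{ij}=t^ix_jt^{-i}$ with $0\leq i\leq s$, for some $s\geq1$.
These elements generate an infinite cyclic subgroup $\langle a\rangle$ of $K$,
say with $x_{ij}=a^{e(i,j)}$.
Those with $i<s$ generate a nontrivial subgroup $\langle a^p\rangle$,
and $ta^pt^{-1}=a^q$ for some $q\neq0$. So there is a natural homomorphism
\[
E=\langle a,t\mid ta^pt^{-1}=a^q\rangle\longrightarrow G.
\]

The equations $ta^{e(i,j)}t^{-1}=a^{e(i+1,j)}$, for $i<s$, already hold in $E$.
Hence the substitution $t\mapsto t$, $x_j\mapsto a^{e(0,j)}$ takes the word $x_{ij}$
to $a^{e(i,j)}\in E$. It takes each relator to a power of $a$,
whose exponent is $0$ because $a$ has infinite order in $G$.
It therefore defines a homomorphism $G\to E$ which sends $a$ to $a$ and $t$ to $t$,
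and so $G\cong E$.

Finally, $a$ and $tat^{-1}$ commute, since both lie in $K$.
By Britton's Lemma, the word $tat^{-1}ata^{-1}t^{-1}a^{-1}$ is nontrivial in the
HNN extension $E$ unless $|p|=1$ or $|q|=1$.
Replacing $t$ by $t^{-1}$ if necessary, we see that $G\cong BS(1,pq)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We follow the three cases of Theorem \ref{tri}.

Suppose first that $N$ is empty, so that $\pi$ is virtually polycyclic and $h(\pi)=4$.
Let $M^+$ be a connected orientable cover of $M$ of degree at most 2. Then
\[
0=\chi(M^+)=2-2\beta_1(M^+)+\beta_2(M^+),
\]
so $\pi_1M^+$ maps onto $\Z$.
The kernel has Hirsch length 3, and is polycyclic by Lemma \ref{poly}.
Hence $\pi$ is polycyclic, and (4) holds by (F2).

Suppose next that $\partial\wt M$ has one component.
Then $N$ is connected, $\pi_1\inc$ is onto and $h(\pi)\leq\cd\pi\leq2$.
If $\pi=1$ then $N=\partial\wt M$ has the homology of $S^3$, by \eqref{dual},
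and (0) holds. Otherwise
\[
0=\chi(M)=1-\beta_1(\pi)+\beta_2(\pi),
\]
so $\pi$ maps onto $\Z$, and is $\Z$ or $BS(1,m)$ by Lemma \ref{BS}.
If $\pi\cong\Z$ then $\partial\wt M$ has the homology of $S^2$, by \eqref{dual}.
In particular its fundamental group $\ker(\pi_1\inc)$ is perfect, and (1) holds.
If $\pi\cong BS(1,m)$ then (2) follows from the cohomology sequence of $(M,N)$,
since $H^i(M,N;\Z\pi)\cong H_{4-i}(\wt M)=0$ for $i\leq3$.

Suppose finally that $\partial\wt M$ has more than one component.
Then $\pi$ is virtually polycyclic and $h(\pi)=3$,
so $\pi$ is a polycyclic $PD_3$-group, by Lemma \ref{poly} and (F2).
Now \eqref{dual} gives $\wt H_0(\partial\wt M)\cong\Z$ and $H_1(\partial\wt M)=0$.
Thus $\partial\wt M$ has exactly two components,
and the kernels of the maps $\pi_1\inc_i$ are perfect.
If $\pi$ preserves each component then (3a) holds,
and if some element exchanges them then (3b) holds.
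\end{proof}

\section{Higher dimensions}

Theorem \ref{tri} shows that if a compact aspherical $n$-manifold has elementary
amenable fundamental group $\pi$ and $\cd\pi\geq n-1$ then $\pi$ is virtually polycyclic.
A statement to this effect appears at the end of \cite{Hi21},
where it is attributed to Davis and Hillman.
The bound is sharp for all $n\geq4$, as we see by taking the product of the torus
$T^{n-4}$ with a compact aspherical 4-manifold with group $BS(1,2)$ \cite[\S3]{DH25}.
The word ``virtually'' cannot be removed in general,
for there are closed flat 15-manifolds whose groups are not solvable \cite{LS23}.

\begin{thebibliography}{DH26}

\bibitem[Bi81]{Bieri} R. Bieri,
{\em Homological Dimension of Discrete Groups}, 2nd ed.,
Queen Mary College Mathematics Notes, London, 1981.

\bibitem[BS78]{BS78} R. Bieri and R. Strebel,
Almost finitely presented soluble groups,
Comment. Math. Helv. 53 (1978), 258--278.

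\bibitem[BK15]{BK15} M. R. Bridson and P. H. Kropholler,
Dimension of elementary amenable groups,
J. Reine Angew. Math. 699 (2015), 217--243.

\bibitem[Br82]{Brown} K. S. Brown,
{\em Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[DH25]{DH25} J. F. Davis and J. A. Hillman,
Aspherical 4-manifolds with elementary amenable fundamental group,
arXiv:2501.12512.

\bibitem[DH26]{DH26} J. F. Davis and J. A. Hillman,
Aspherical $PD_4$-pairs, arXiv:2608.21717.

\bibitem[De16]{De16} D. Degrijse,
Amenable groups of finite cohomological dimension and the zero divisor conjecture,
arXiv:1609.07635.

\bibitem[Gi79]{Gi79} D. Gildenhuys,
Classification of soluble groups of cohomological dimension two,
Math. Z. 166 (1979), 21--25.

\bibitem[Hi91]{Hi91} J. A. Hillman,
Elementary amenable groups and 4-manifolds with Euler characteristic 0,
J. Austral. Math. Soc. Ser. A 50 (1991), 160--170.

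\bibitem[Hi21]{Hi21} J. A. Hillman,
Elementary amenable groups of cohomological dimension 3, arXiv:2102.02947.

\bibitem[Hi23]{Hi23} J. A. Hillman,
Non-solvable torsion-free virtually solvable groups, arXiv:2302.09513.

\bibitem[HL92]{HL92} J. A. Hillman and P. A. Linnell,
Elementary amenable groups of finite Hirsch length are locally-finite by
virtually-solvable, J. Austral. Math. Soc. Ser. A 52 (1992), 237--241.

\bibitem[Kr86]{Kr86} P. H. Kropholler,
Cohomological dimension of soluble groups of finite rank,
J. Pure Appl. Algebra 43 (1986), 281--287.

\bibitem[KL13]{KL13} P. H. Kropholler and K. Lorensen,
The cohomology of virtually torsion-free solvable groups of finite rank,
arXiv:1303.5005.

\bibitem[LS23]{LS23} R. Lutowski and A. Szczepa\'nski,
Minimal non-solvable Bieberbach groups, arXiv:2302.11368.

\bibitem[Min]{Mi87} H. Minkowski,
Zur Theorie der positiven quadratischen Formen,
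J. Reine Angew. Math. 101 (1887), 196--202.

\bibitem[Ro96]{Ro} D. J. S. Robinson,
{\em A Course in the Theory of Groups}, 2nd ed.,
Graduate Texts in Math. 80, Springer, 1996.

\bibitem[St70]{St70} U. Stammbach,
On the weak homological dimension of the group algebra of solvable groups,
J. London Math. Soc. (2) 2 (1970), 567--570.

\bibitem[Weh95]{We95} B. A. F. Wehrfritz,
On elementary amenable groups of finite Hirsch number,
J. Austral. Math. Soc. Ser. A 58 (1995), 219--221.

\bibitem[Wes77]{We77} J. E. West,
Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk,
Ann. of Math. (2) 106 (1977), 1--18.

\end{thebibliography}

\end{document}
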